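# Adaptive Huber regression from one scalar inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Zhou and Fan proved that Huber regression, with a threshold growing with the sample size, satisfies an exponential deviation bound when the errors have only $1+\delta$ moments. We give a one-page proof that uses a scalar inequality, Markov's inequality and convexity along a ray. It needs no Hessian and no strong convexity estimate. It also halves the constant in the error bound and lowers the required sample size from order $d^2t$ to order $dt$. The same random event gives the sparse version of the theorem with sample size of order $s\log d$ instead of $s^2\log d$.

## 1. Statement and background

### Setting

We observe
$$y_i=x_i^\top\beta^*+\varepsilon_i,\qquad i=1,\dots,n.$$
The vectors $x_i\in\mathbb R^d$ are fixed and form the rows of a nonzero matrix $X$. The errors are independent with mean zero, and need not be symmetric or identically distributed. We assume that $v_\delta=n^{-1}\sum_i\mathbb E|\varepsilon_i|^{1+\delta}$ is finite for some $\delta>0$. Put
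$$S=\frac1nX^\top X,\qquad L=\max_i\|x_i\|_\infty,\qquad p=\min\{1+\delta,2\},\qquad \nu=\Big(\frac1n\sum_i\mathbb E|\varepsilon_i|^p\Big)^{1/p}.$$
Then $1-1/p=\min\{\delta/(1+\delta),1/2\}$. By Jensen's inequality, $\nu$ equals the quantity $\nu_\delta=\min\{v_\delta^{1/(1+\delta)},v_1^{1/2}\}$ of Sun, Zhou and Fan [SZF].

The Huber loss $\ell_\tau(x)$ equals $x^2/2$ for $|x|\le\tau$ and $\tau|x|-\tau^2/2$ otherwise. It is convex, with derivative $\tau\psi(x/\tau)$, where $\psi(x)=\max\{-1,\min\{x,1\}\}$. The Huber estimator minimizes
$$\mathcal L(\beta)=\frac1n\sum_i\ell_\tau(y_i-x_i^\top\beta).$$

Fix $t>0$ and a positive number $\tau_0\ge\nu$, and set
$$\tau=\tau_0\Big(\frac nt\Big)^{1/p},\qquad \rho=\frac{2L\tau t}{n}=2L\tau_0\Big(\frac tn\Big)^{1-1/p}.$$
This $\tau$ is the threshold used in [SZF]. It satisfies
$$\sum_i\mathbb E|\varepsilon_i/\tau|^p\le t.\tag{1}$$

### The theorem

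**Theorem A.** *Suppose that $\lambda_{\min}(S)\ge c>0$ and $n\ge 8L^2dt/c$. With probability at least $1-2de^{-t}$, every minimizer $\hat\beta$ of $\mathcal L$ satisfies*
$$\|\hat\beta-\beta^*\|_2<\frac{2L\tau_0\sqrt d}{c}\Big(\frac tn\Big)^{\min\{\delta/(1+\delta),\,1/2\}}.$$

This contains the main theorem of [SZF], their Theorem 1, which concerns the same estimator and the same range of $\delta$, $t$ and $\tau_0$.

| | [SZF, Theorem 1] | Theorem A |
|---|---|---|
| Constant in the error bound | $4$ | $2$ |
| Failure probability | $(2d+1)e^{-t}$ | $2de^{-t}$ |
| Sample size | $n\ge C(L,c)\,d^2t$ | $n\ge 8L^2c^{-1}dt$ |

### Earlier proofs

The proof in [SZF] has four parts:

1. A lemma on Bregman divergences reduces the problem to an intermediate estimator near $\beta^*$.
2. A mean value formula expresses differences of gradients through the Hessian.
3. A lemma bounds the least eigenvalue of the random Hessian uniformly on a ball, using Hoeffding's inequality to count large errors.
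4. An exponential moment argument in the style of Catoni [C] bounds $\nabla\mathcal L(\beta^*)$.

The later analyses that I know also treat the gradient and the curvature separately. Fan, Guo and Jiang [FGJ], who study sparse regression with Markov-dependent data, remove the Bregman lemma but keep the Hessian bound. D'Orsi, Novikov and Steurer [DNS] give a short proof through local strong convexity, and Pensia, Jog and Loh [PJL] follow a similar scheme. These last two papers obtain sharper dependence on the dimension and confidence level, but their fixed-design theorems assume symmetric errors. For random designs with finite fourth moments, Tajdini, Lee, Scarlett and Jamieson [TLSJ] obtain optimal rates with a different estimator.

### What is new

We show that part 4 can be made uniform over a neighbourhood of $\beta^*$ with no loss in constants or probability. Parts 2 and 3 then disappear, and part 1 becomes a one-line use of convexity.

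The reason is that $\nabla\mathcal L(\beta^*+h)$ is exactly a least-squares gradient in which each error is clipped to a window depending on $h$. Lemma 1 gives a single bound for all nearby windows. No net, chaining or second concentration inequality is needed.

Several ingredients are classical. Viewing the Huber estimator as least squares on clipped data goes back to Huber [H]. Uniform linearization of the score is standard in asymptotic theory; see Bickel [B]. Applying Markov's inequality to a product is Catoni's device [C], and the case $u=0$ of Lemma 1 appears in [SZF]. Lugosi and Mendelson [LM] use a related comparison of random and fixed clipping levels for the trimmed mean.

The contribution is the uniformity in $u$ in Lemma 1 and the resulting proof without a curvature estimate. The smaller sample size is a by-product. Its order could also be reached by using a multiplicative Chernoff bound in part 3.

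Section 2 is the complete proof of Theorem A. The remaining sections treat the sparse case and lower bounds.

## 2. Proof of Theorem A

**Lemma 1.** *Let $1\le p\le2$, $|a|\le1$ and $|u|\le1/4$. For every $w\in\mathbb R$,*
$$\exp\big\{a\,(u+\psi(w-u))\big\}\le 1+aw+|w|^p.$$

*Proof.* The number $z=u+\psi(w-u)$ is the point of $[u-1,u+1]$ nearest to $w$, so $|z|\le5/4$. Let $q(x)=\min\{|x|,x^2\}$. Since $q(w)\le|w|^p$, it suffices to show that
$$e^{az}\le 1+az+q(z)\le 1+aw+q(w).$$

For the first inequality, let $f(r)=e^r-1-r$. The power series shows that $e^{az}-1-az\le f(|z|)$. It also shows that $f(r)/q(r)=\max\{f(r)/r,\ f(r)/r^2\}$ increases on $r>0$. This ratio is below $1$ at $r=5/4$, because $e^{5/4}=3.490\ldots<7/2$. Hence $f(|z|)\le q(z)$.

The second inequality is trivial if $z=w$. Otherwise $z$ lies between $0$ and $w$, and $|z|\ge3/4$. The even function $q$ has slope at least $1$ on $[3/4,\infty)$, so $q(w)-q(z)\ge|w-z|\ge a(z-w)$. ∎

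**Lemma 2.** *With probability at least $1-2de^{-t}$,*
$$\big\|Sh-\nabla\mathcal L(\beta^*+h)\big\|_\infty<\rho\qquad\text{for all } h \text{ with } \|h\|_1\le\frac{\tau}{4L}.\tag{2}$$

*Proof.* Put $w_i=\varepsilon_i/\tau$. For $1\le j\le d$ and $\sigma=\pm1$, define
$$W_{j,\sigma}=\prod_{i=1}^n\Big(1+\frac{\sigma x_{ij}}{L}\,w_i+|w_i|^p\Big).$$
The factors are independent, and they are positive by Lemma 1. By (1),
$$\mathbb EW_{j,\sigma}=\prod_i\big(1+\mathbb E|w_i|^p\big)\le e^t.$$
By Markov's inequality and a union bound, all $2d$ products are less than $e^{2t}$ with probability at least $1-2de^{-t}$.

On this event, take any $h$ as in (2) and put $u_i=x_i^\top h/\tau$. Then $|u_i|\le1/4$ and
$$Sh-\nabla\mathcal L(\beta^*+h)=\frac\tau n\sum_i\big(u_i+\psi(w_i-u_i)\big)\,x_i.$$
Apply Lemma 1 to each term with $a=\sigma x_{ij}/L$. It shows that $\sigma$ times the $j$th coordinate of this vector is at most $(L\tau/n)\log W_{j,\sigma}<\rho$. ∎

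*Proof of Theorem A.* Assume (2), and let $R=\sqrt d\,\rho/c$ be the claimed error bound. If $\|h\|_2=R$, the assumption on $n$ gives
$$\|h\|_1\le\sqrt d\,R=\frac{2Ld\tau t}{cn}\le\frac{\tau}{4L}.$$
Therefore, by (2),
$$\langle\nabla\mathcal L(\beta^*+h),h\rangle>h^\top Sh-\rho\|h\|_1\ge cR^2-\rho\sqrt d\,R=0.$$
The convex function $r\mapsto\mathcal L(\beta^*+rh)$ thus has a positive derivative at every $r\ge1$. This holds in every direction, so $\mathcal L$ attains its minimum, and does so only at distance less than $R$ from $\beta^*$. ∎

The phase transition at $\delta=1$ enters at one point: the inequality $q(w)\le|w|^p$ holds for all $w$ exactly when $1\le p\le2$.

## 3. The sparse case

Lemma 2 assumes nothing about the rank of $X$. We can therefore combine it with the usual Lasso calculation of Bickel, Ritov and Tsybakov [BRT].

**Theorem B.** *Let $J$ be the support of $\beta^*$, with $s=|J|\ge1$. Suppose that, for some $\kappa>0$,*
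$$h^\top Sh\ge\kappa\|h\|_2^2\qquad\text{whenever }\|h_{J^c}\|_1\le3\|h_J\|_1.\tag{3}$$
*With probability at least $1-2de^{-t}$, for every $\lambda\in[2\rho,\ \kappa\tau/(24Ls)]$, every minimizer $\hat\beta$ of $\mathcal L(\beta)+\lambda\|\beta\|_1$ satisfies*
$$\|\hat\beta-\beta^*\|_2\le\frac{3\sqrt s\,\lambda}{2\kappa}.$$
*The range of $\lambda$ is nonempty exactly when $n\ge96L^2st/\kappa$.*

*Proof.* Assume (2) and $\hat\beta\ne\beta^*$. Put $h=\eta(\hat\beta-\beta^*)$, where $\eta$ is the largest number in $(0,1]$ for which $\|h\|_1\le\tau/(4L)$.

By optimality, $\|\nabla\mathcal L(\hat\beta)\|_\infty\le\lambda$, and $\partial_j\mathcal L(\hat\beta)=-\lambda\operatorname{sign}(\hat\beta_j)$ whenever $\hat\beta_j\ne0$. Also $h_j=\eta\hat\beta_j$ for $j\notin J$. Together with convexity along the ray, this gives
$$\langle\nabla\mathcal L(\beta^*+h),h\rangle\le\langle\nabla\mathcal L(\hat\beta),h\rangle\le\lambda\big(\|h_J\|_1-\|h_{J^c}\|_1\big).$$
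By (2) and $\rho\le\lambda/2$,
$$0\le h^\top Sh<\frac\lambda2\big(3\|h_J\|_1-\|h_{J^c}\|_1\big).$$
So (3) applies and yields $\kappa\|h\|_2^2<\frac32\lambda\sqrt s\,\|h\|_2$, which is the claimed bound for $h$. Finally,
$$\|h\|_1\le4\sqrt s\,\|h\|_2<\frac{6s\lambda}{\kappa}\le\frac{\tau}{4L},$$
so $\eta=1$ and $h=\hat\beta-\beta^*$. ∎

Take $t=(1+A)\log d$ with $A>0$, and $\lambda=2\rho$. If $n\ge96(1+A)L^2\kappa^{-1}s\log d$, then with probability at least $1-2d^{-A}$,
$$\|\hat\beta-\beta^*\|_2\le\frac{6L\tau_0\sqrt s}{\kappa}\Big(\frac{(1+A)\log d}{n}\Big)^{\min\{\delta/(1+\delta),\,1/2\}}.$$

The high-dimensional upper bound in [SZF], their Theorem 3, has a restricted eigenvalue hypothesis that implies (3), the same lower limit on $\lambda$, and twice our error bound. It requires $n\gtrsim s^2\log d$. Their supplement raises the possibility that the extra factor $s$ is an artifact of the proof, and Theorem B confirms this. Their statement has failure probability $(2s+1)e^{-t}$ and no explicit upper limit on $\lambda$. The appendix shows that both features need correction.

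## 4. A matching lower bound

To complete the phase transition, we adapt the two-point construction of Devroye, Lerasle, Lugosi and Oliveira [DLLO], which is also used in [SZF]. In this section $\nu>0$ is a prescribed moment bound and $1<p\le 2$.

**Proposition C.** *Let $b$ be a unit vector such that $Xb$ is nonzero and has at most $k\le n$ nonzero entries. Let $0<t\le k/2$ and*
$$r=\frac{\nu}{2\sqrt{b^\top Sb}}\,\sqrt{\frac nk}\,\Big(\frac tn\Big)^{1-1/p}.$$
*For every estimator $\tilde\beta(y)$, there are $\beta^*\in\{rb,-rb\}$ and independent, bounded, mean-zero errors with $n^{-1}\sum_i\mathbb E|\varepsilon_i|^p\le\nu^p$ such that*
$$\mathbb P\big(\|\tilde\beta-\beta^*\|_2\ge r\big)\ge e^{-2t}.$$

*Proof.* Choose $\beta^*\in\{rb,-rb\}$ at distance at least $r$ from $\tilde\beta(0)$. Let $\gamma=t/k\le1/2$, let the $B_i$ be independent Bernoulli$(\gamma)$ variables, and put
$$\varepsilon_i=x_i^\top\beta^*\,(B_i/\gamma-1).$$
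These errors have mean zero, and $\mathbb P(y=0)\ge(1-\gamma)^k\ge e^{-2t}$.

To check the moment bound, note that $\mathbb E|B_i/\gamma-1|^p\le\gamma^{1-p}+1\le2\gamma^{1-p}$. Hölder's inequality then gives
$$\frac1n\sum_i\mathbb E|\varepsilon_i|^p\le2\gamma^{1-p}r^p\Big(\frac kn\Big)^{1-p/2}(b^\top Sb)^{p/2}=2^{1-p}\nu^p\le\nu^p.\qquad∎$$

Taking $k=n$ shows that the exponent $1-1/p$ cannot be improved. Taking $b$ sparse and $t$ of order $\log d$ gives the same conclusion for sparse regression.

The factor $\sqrt d$ in Theorem A is also necessary. Let $X$ consist of $n/d$ stacked copies of a $d\times d$ Hadamard matrix, and let $b$ be its normalized first row. Then $S=I$, $L=1$ and we may take $k=n/d$. This gives
$$r=\tfrac12\,\nu\sqrt d\,(t/n)^{1-1/p},$$
which is a quarter of the bound in Theorem A with $\tau_0=\nu$. For $t\ge2\log(2d)$, the failure probability in Theorem A is at most $e^{-t/2}$. In that range Theorem A is therefore optimal for these designs, up to an absolute constant. This example uses the fact that only the average of the moments is bounded.

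## Appendix. Differences from the companion statements in [SZF]

Theorem A implies Theorem 1 of [SZF] as stated. Theorem B and Proposition C differ from their Theorems 3 and 2, and the following examples explain why. We refer to the arXiv version of [SZF].

**(a) The failure probability in the sparse bound must depend on $d$.** Let $d=n$, let $X$ be a Hadamard matrix, and let the errors be standard normal. Take $s=\delta=\tau_0=1$, $t=2$ and $\lambda=4\sqrt{2/n}$. Their Theorem 3 asserts that $\|\hat\beta-\beta^*\|_2\le3\lambda$ with probability at least $1-3e^{-2}$ for all large $n$.

Here $\nabla\mathcal L$ is $1$-Lipschitz in $\ell_2$ and $\|\nabla\mathcal L(\hat\beta)\|_\infty\le\lambda$. The asserted event therefore implies $\sqrt n\,\|\nabla\mathcal L(\beta^*)\|_\infty\le16\sqrt2$. With probability tending to one, every $|\varepsilon_i|$ is at most $\tau=\sqrt{n/2}$, and then $-\sqrt n\,\nabla\mathcal L(\beta^*)=X^\top\varepsilon/\sqrt n$. The last vector is standard normal in $\mathbb R^n$, so the probability of the asserted event tends to zero.

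**(b) An upper limit on $\lambda$ is needed.** We always have $\|\nabla\mathcal L\|_\infty\le L\tau$. Thus $\lambda>L\tau$ forces $\hat\beta=0$, however large $\beta^*$ is. The proof in [SZF] implicitly requires $\lambda<\kappa\tau/(96Ls)$ through their Lemma 1, which is more restrictive than our limit.

**(c) For general designs, the lower bound needs non-identically distributed errors.** Their Theorem 2 is stated for i.i.d. errors. Take $d=1$, $n=2m$, $x_i=(-1)^i$, $t=1$ and $\delta<1$. It then asserts that every estimator has error at least $r=\nu n^{-\delta/(1+\delta)}$ with worst-case probability at least $e^{-2}/2$.

For i.i.d. errors, however, $D_l=(y_{2l}-y_{2l-1})/2$ equals $\beta^*+\xi_l$, where the $\xi_l$ are independent and symmetric with $\mathbb E|\xi_l|\le\nu$. Let $\phi=\ell_{3\nu}'$, and let $\tilde\beta$ solve $\sum_l\phi(D_l-\tilde\beta)=0$. Since $\mathbb E\phi(\xi_l)=0$ and $r\le\nu$,
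$$\mathbb E\phi(\xi_l+r)\ge r\,\mathbb P(|\xi_l|\le2\nu)\ge r/2.$$
The event $\tilde\beta\le\beta^*-r$ implies $\sum_l\phi(\xi_l+r)\le0$. By Chebyshev's inequality it has probability at most $36\nu^2/(mr^2)$, and the other tail obeys the same bound. Hence
$$\mathbb P(|\tilde\beta-\beta^*|\ge r)\le144\,n^{-(1-\delta)/(1+\delta)}\longrightarrow0$$
uniformly over the error law. Proposition C therefore works with independent errors, which is the class covered by the upper bounds.
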